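\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Bertini, Kodaira and Lefschetz Theorems\\ for Finite Symplectic Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\footnotesize \noindent {\bf Abstract.} A finite group acting on a compact integral symplectic manifold splits the spaces of almost holomorphic sections into isotypic linear series. At points with non-trivial stabilizer these series have forced zeros, and transversality fails. We show that after an asymptotically negligible correction they behave as on a projective manifold. Their base loci are those dictated by the isotropy, and the invariant series embeds the quotient with algebraic singularities. For every equivariant vector bundle, twisted by a high power of the prequantum bundle, there is an invariant section whose zero set is a union of symplectic pseudocycles of the expected dimensions. We also give necessary and sufficient conditions for the zero set to be smoothable, and for an invariant Lefschetz pencil of large degree to exist.\par}

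\section{Introduction}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$, with a compatible almost complex structure $J$. Let $A$ be a hermitian line bundle with a unitary connection of curvature $-2\pi i\omega$, and let a finite group $G$ act on $M$ and $A$, preserving all these data. Given a hermitian $G$-bundle $E$ with an invariant connection, denote by $\cH_k(E)$ the space of almost holomorphic sections of $A^k\otimes E$ in the sense of Guillemin and Uribe \cite{gu}, \cite{mm}. It is spanned by the eigensections of $\nabla^*\nabla-2\pi nk$ in the lowest, bounded, band of the spectrum. We write $\cH_k=\cH_k(\C)$.

Let $G_x$ be the stabilizer of $x\in M$ and $W_x$ the fibre of $A^k\otimes E$ at $x$. An invariant section has its value at $x$ in $W_x^{G_x}$. If $V_i$ is an irreducible representation of $G$, then $\cH_k(V_i^*)^G={\rm Hom}_G(V_i,\cH_k)$. Thus the isotypic series $\cH_{k,i}\subseteq\cH_k$ of type $V_i$ has base points all along
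$$B_{i,k}=\{x\in M:\ (A_x^k\otimes V_i^*)^{G_x}=0\}.$$

Paoletti \cite{pao} asked how far these series resemble those of a projective manifold. Building on \cite{bu} and \cite{sz}, he showed that they are eventually free on compact sets disjoint from $B_{i,k}$, and he studied immersion and separation of orbits on compact sets where $|G_x|$ is locally constant. For trivial $G$ much more is known: Donaldson and Auroux constructed symplectic zero loci and Lefschetz pencils \cite{d1}, \cite{d2}, \cite{a1}, \cite{a2}, and embeddings in small dimension are due to \cite{mps}. Gironella, Mu\~noz and Zhou \cite{gmz} obtained Donaldson hypersurfaces in symplectic orbifolds, hence invariant ones in $M$. This is the case of a line bundle on whose fibres the stabilizers act trivially.

In general there are two obstacles. Invariant sections need not be transverse to zero, even generically. Moreover, their singularities are unstable under errors which are not holomorphic, however small. For instance, $z^3$ embeds $\C/\mathbb{Z}_3$ while $z^3+\epsilon|z|^2$ does not, and $z^2+\epsilon\bar z$ has the same character as $z^2$ but has new zeros. So the asymptotics of the Szeg\"o kernel alone do not settle these questions near the points where the stabilizer jumps.

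We shall remove the second obstacle by a correction. From now on distances and derivatives refer to the metric $k\,\omega(\cdot,J\cdot)$. We construct $G$-equivariant linear maps
$$\cH_k(E)\rightarrow {\cal C}^\infty(M,A^k\otimes E),\quad s\mapsto\hat s,\qquad \|\hat s-s\|_{{\cal C}^1}=o(1)\,\|s\|_{{\cal C}^0},$$
and call $\hat s$ the {\it straightening} of $s$. To describe the result, take $p\in M$. Let $q:T_pM\rightarrow\C^{m_p}$ be given by a minimal set of homogeneous generators of the ring of $G_p$-invariant polynomials. Let $\psi_1,\ldots,\psi_l$ be minimal homogeneous generators of the module, over that ring, of equivariant polynomial maps $T_pM\rightarrow W_p$.

The questions of \cite{pao} then have exact answers on the whole of $M$.

\begin{thm}\label{thm:1} The following hold for $k\gg0$.

{\rm (a)} At every $x\in M$ the values $\hat s(x)$, $s\in\cH_k(E)^G$, fill $W_x^{G_x}$. In particular, the base locus of the straightening of $\cH_{k,i}$ is $B_{i,k}$.

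{\rm (b)} Let $|G|$ divide $k$. Fix $N$ with $N\ge 2n+1$ and $N\ge m_p+\dim_\C(T_pM)^{G_p}$ for all $p$. There are $s_0,\ldots,s_N\in\cH_k^G$ such that $\Phi=[\hat s_0:\cdots:\hat s_N]$ embeds $M/G$ in $\PP^N$. Moreover, $M$ is covered by $G_p$-equivariant charts $\zeta$, with values in $T_pM$, in which $\Phi=\Psi\circ q\circ\zeta$. Here $\Psi$ is a smooth embedding of a ball of $\C^{m_p}$ with symplectic image.
\end{thm}

Part (b) is a symplectic version of Baily's embedding theorem \cite{ba}: the image has exactly the algebraic singularities $T_pM/G_p$. Our main result is a Bertini theorem with no hypothesis on $E$ or on the action.

\begin{thm}\label{thm:2} For $k\gg0$ there is $s\in\cH_k(E)^G$ such that the zero set $Z$ of $\hat s$ has the following properties.

{\rm (a)} For every subgroup $H\subseteq G$, the set $Z_H=\{x\in Z:G_x=H\}$ is a symplectic submanifold. Its complex codimension at $x$ in the fixed locus $M^H$ is $\dim W_x^H$. Its tangent spaces are within $o(1)$ of being $J$-complex, uniformly up to its frontier.

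{\rm (b)} Locally, $Z$ is the preimage of the affine variety
$$\cZ=\Big\{(z,a)\in T_pM\times\C^l:\ \sum a_j\psi_j(z)=0\Big\}$$
under a smooth map transverse to a Whitney stratification. The part of $Z_H$ in any component of $M^H$ has a frontier of real codimension at least two, so it is a pseudocycle.
\end{thm}

Next we determine when the singularities can be avoided. Call an invariant section $s$ {\it positively transverse} if it is transverse to zero and, along its zero set, $\nabla s$ is complex linear for some invariant complex structure on $TM$ tamed by $\omega$. The zero set is then an invariant symplectic submanifold. For an irreducible representation $\tau$ of $G_x$, let $a_\tau$ and $b_\tau$ be its multiplicities in $T_xM$ and in $W_x$. The index $1$ denotes the trivial representation.

\begin{thm}\label{thm:3} Let $k$ vary in a residue class modulo $|G|$. The following are equivalent.

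{\rm (i)} For all $k\gg0$, some element of $\cH_k(E)^G$ is positively transverse.

{\rm (ii)} For infinitely many $k>0$, some smooth invariant section of $A^k\otimes E$ is positively transverse.

{\rm (iii)} At every $x\in M$, either $b_1>a_1$, or $a_\tau-b_\tau\ge a_1-b_1$ for all $\tau$ with $b_\tau>0$.
\end{thm}

\begin{cor}\label{cor:1} Let $\chi$ be a one-dimensional character of $G$ and $k\gg0$. Some section of $A^k$ of type $\chi$ cuts out transversally a symplectic hypersurface, with its symplectic coorientation, if and only if the following holds. Whenever the character $A_x^k\otimes\chi^{-1}$ of $G_x$ is non-trivial, it occurs in $T_xM$ more often than the trivial character.
\end{cor}

This should be compared with the quasi-smoothness criterion for weighted hypersurfaces \cite{if}.

Finally, let $|G|$ divide $k$. An {\it invariant Lefschetz pencil} of degree $k$ is a positively transverse pair $(s_0,s_1)$ of invariant sections of $A^k$ with three properties. The map $f=[s_0:s_1]$ has finitely many critical points. Near each of them, $f$ is a non-degenerate complex quadratic form in an equivariant chart whose complex structure is tamed by $\omega$. Away from them, all members of the pencil are positively transverse.

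\begin{thm}\label{thm:4} Suppose that for every $x$ the representation $T_xM$ of $G_x$ is the complexification of a real representation. Then invariant Lefschetz pencils exist in all large degrees divisible by $|G|$. Otherwise they exist in no large degree.
\end{thm}

The condition holds for all actions of $(\mathbb{Z}_2)^r$, and for the permutation action on a power of a symplectic manifold. It fails if $\mathbb{Z}_3$ acts on some tangent space by a non-trivial scalar.

The expansion of an equivariant section in the generators $\psi_j$, and the variety $\cZ$, come from the equivariant general position theory of Bierstone and Field \cite{bi}, \cite{fi}. Their complex version is the normally polynomial perturbation of Fukaya and Ono, Parker, and Bai and Xu \cite{fo}, \cite{pa}, \cite{bx}. Those constructions are differential topological; the point here is to make the zero sets symplectic. We reduce transversality to avoiding a set of jets of large codimension, as Auroux does in \cite{a3}. We globalize by the Lov\'asz local lemma \cite{as} instead of Donaldson's iteration; a probabilistic approach was suggested by Shiffman and Zelditch \cite{sz2}. We do not know whether Theorems \ref{thm:1} and \ref{thm:2} hold without straightening.

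\section{Proofs}

We begin with notation. The integer $k$ is large and lies in a fixed residue class modulo $|G|$. The letters $C,c$ denote positive constants independent of $k$. These constants, and the symbol $o(1)$, are uniform in all points and in all $s\in\cH_k(E)$ with $|s|\le2$. The {\it type} of $p\in M$ is the triple $(K,V,W)=(G_p,T_pM,W_p)$. There are finitely many types up to unitary isomorphism, and we fix $q$ and the $\psi_j$ once for each. A {\it covariant} is a $K$-equivariant holomorphic map from an open subset of $V$ to $W$.

Normal coordinates and radial parallel transport turn a section $s$ into a map $s_p$ from a large ball of $V$ to $W$. We need two facts about the Szeg\"o kernel $\Pi_k$ of $\cH_k(E)$, taken with respect to the rescaled volume. By \cite{kmm},
\begin{equation}\label{eq:decay}
|\nabla^j\Pi_k(x,y)|\le C_je^{-c\,d(x,y)}\qquad(j\ge0).
\end{equation}
By \cite{mm}, in the above coordinates $\Pi_k$ converges to the Bargmann kernel $e^{\pi z\cdot\bar u-\pi(|z|^2+|u|^2)/2}\,{\rm Id}$, with all derivatives, on bounded sets and uniformly in $p$. Since $s=\Pi_ks$, the derivatives of $s$ are bounded. It also follows that any sequence of maps $s_p$, with $k\rightarrow\infty$, has a subsequence converging smoothly to $e^{-\pi|z|^2/2}h(z)$ with $h$ entire.

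Fix a radial cut-off function $\beta$, equal to $1$ near the origin and supported within half the injectivity radius of the unscaled metric. Define the {\it holomorphic model} of $s$ at $p$ by
$$\Theta_ps(z)=\int_Ve^{\pi z\cdot\bar u-\pi|u|^2/2}\,\beta(u)\,s_p(u)\,du.$$
It is entire, it satisfies $|\Theta_ps|\le Ce^{\pi|z|^2/2}$, and it is a covariant if $s$ is invariant. Let $S_ps$ be the local section whose expression at $p$ is $e^{-\pi|z|^2/2}\Theta_ps(z)$.

\begin{lem}\label{lem:model} Let $p_0\in M$. Identify $B(p_0,10)$ with a ball of $V$, and trivialize all bundles by radial unitary transport. For $x,p$ in this ball,
$$S_ps(x)=\Gamma(x,p)\,h_s(\phi(x,p),p),$$
where $\phi$ and $\Gamma$ do not depend on $s$, and $h_s$ is linear in $s$ and entire in its first variable. The differences
$$\phi(x,p)-x,\qquad\Gamma(x,p)-e^{-\pi|x|^2/2}\,{\rm Id},\qquad h_s(\zeta,p)-\Theta_{p_0}s(\zeta)$$
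are $o(1)$ in ${\cal C}^1$ on bounded sets, jointly in both variables. Also $S_{p_0}s-s=o(1)$ in every ${\cal C}^j$ on bounded sets. If $s$ is invariant and $G_{p_0}$ fixes $p$, then $\phi(\cdot,p)$, $\Gamma(\cdot,p)$ and $h_s(\cdot,p)$ are $G_{p_0}$-equivariant.
\end{lem}

\noindent{\it Proof.} Put $\phi(x,p)=p+\exp_p^{-1}x$ and $h_s(\zeta,p)=e^{\pi\zeta\cdot\bar p-\pi|p|^2/2}\,\Theta_ps(\zeta-p)$. Then $\Gamma$ is a scalar multiple of parallel transport from $p$ to $x$. Equivariance is clear.

If an estimate failed along a sequence, we could assume that $s_{p_0}\rightarrow e^{-\pi|z|^2/2}h$. The metric and $J$ converge smoothly to the flat ones. The connection form converges to $\frac\pi2(z\,d\bar z-\bar z\,dz)$, for which transport from $p$ to $p+z$ is multiplication by $e^{i\pi{\rm Im}\,z\cdot\bar p}$. Hence
$$s_p(z)\rightarrow e^{-\pi|z|^2/2}\,e^{-\pi z\cdot\bar p-\pi|p|^2/2}\,h(p+z)$$
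smoothly in $(z,p)$. On the support of $\beta$ the curvature and the relevant Jacobi fields are bounded, so $|s_p(u)|+|\partial_ps_p(u)|\le C(1+|u|)$. By dominated convergence and the reproducing property, $\Theta_ps(z)$ tends in ${\cal C}^1$ to $e^{-\pi z\cdot\bar p-\pi|p|^2/2}h(p+z)$. All the estimates follow. \qed

\bigskip

In particular $S_ps(x)-s(x)=o(1)$ in ${\cal C}^1$ as a function of $(x,p)$, and the jets of $\Theta_ps$ at the origin are uniformly Lipschitz in $p$.

For a polynomial $Q:V\rightarrow W$ let $\sigma_{p,Q}=\Pi_k(\beta\,Q\,e^{-\pi|z|^2/2})$, the argument being regarded as a section supported near $p$. Suppose the degree and coefficients of $Q$ are bounded. By the two facts above, $|\sigma_{p,Q}(x)|\le Ce^{-c\,d(x,p)}$, and the expression of $\sigma_{p,Q}$ at $p$ is $Qe^{-\pi|z|^2/2}+o(1)$ on bounded sets.

We shall also use the following {\it division property}. There are a ball $D\subset\C^{m_p}$ about $0$ and a bounded linear operator which sends a bounded covariant $h$ on the unit ball to a bounded holomorphic map $c^0:D\rightarrow\C^l$, with
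\begin{equation}\label{eq:div}
h=\sum(c^0_j\circ q)\,\psi_j\qquad\mbox{on }q^{-1}(D).
\end{equation}
Indeed, the $\psi_j$ generate the coherent sheaf $q_*({\cal O}\otimes W)^K$ \cite{ca}. Theorem B and the open mapping theorem give solutions with bounds, and the solution of least $L^2$ norm on a smaller ball is linear in $h$. By homogeneity the unit ball may be replaced by any other. By interpolation and averaging, the vectors $\psi_j(z)$ span $W^{K_z}$ for every $z\in V$.

Our transversality statement is the following. For a given type, let $\cJ^r$ be the space of polynomial covariants of degree at most $r$, and write $j^rh\in\cJ^r$ for the jet of $h$ at $0$.

\begin{prop}\label{prop:avoid} Suppose given, for each type, a closed algebraic set $\cB\subset\cJ^r$ which is invariant under the automorphisms of the type and has complex codimension greater than $\dim V^K$. Let $\delta:(0,1]\rightarrow(0,1]$ be any function. Then there are constants $\epsilon_j\in(0,1]$ and $0<\delta_j\le\delta(\epsilon_j)$, $1\le j\le|G|$, with the following property. For $k\gg0$ there are $s\in\cH_k(E)^G$ with $|s|\le1$, and invariant sets $Y_j\subseteq\{p:|G_p|=j\}$, such that:

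{\rm (i)} the balls $B(p,\delta_j)$, $p\in Y_j$, $1\le j\le|G|$, cover $M$;

{\rm (ii)} $d(gp,p)\ge10\,\delta_j$ for $p\in Y_j$ and $g\notin G_p$;

{\rm (iii)} $\dist(j^r\Theta_ps,\cB)\ge\epsilon_j$ for $p\in Y_j$.
\end{prop}

\noindent{\it Proof.} We first prove a claim. Fix $c_0,\eta>0$. Let $Y$ be an invariant set on which $|G_p|$ is constant and on which $d(gp,p)\ge c_0$ for $g\notin G_p$. Then there is $\epsilon>0$, independent of $k$ and $Y$, such that for any invariant $s$ with $|s|\le1$ there is $t\in\cH_k(E)^G$ with $|t|\le\eta$ and
$$\dist(j^r\Theta_p(s+t),\cB)\ge\epsilon\qquad(p\in Y).$$

Let $p\in Y$ and $w\in\cJ^r$. Let $z_g$ be the coordinates of those points $gp\neq p$ which lie in the chart at $p$. Multiply $\prod_g(1-z\cdot\bar z_g/|z_g|^2)^{r+1}$ by the unique $W$-valued polynomial of degree at most $r$ for which the product $Q$ has $r$-jet $w/|K|$. Since $|z_g|\ge c_0$, the coefficients of $Q$ are bounded by $C|w|$. Set $L_pw=\sum_{g\in G}g\cdot\sigma_{p,Q}$. Then
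$$|L_pw(x)|\le C|w|e^{-c\,d(x,Gp)},\qquad j^r\Theta_p(L_pw)=w+o(1)|w|.$$
To see the second formula, note that each $g\in K$ contributes $w/|K|+o(1)|w|$. Any other $g$ contributes $o(1)|w|$: if $d(g^{-1}p,p)$ stays bounded, because $Q$ vanishes to order $r+1$ at $g^{-1}p$, and otherwise by decay.

Choose $p_a\in Y$ representing a maximal $\theta$-separated subset of $Y/G$, with $\theta$ a small constant. For $p\in Y\cap B(p_a,\theta)$ we have $G_p=G_{p_a}$, so $p$ lies in the fixed subspace $V^K$ of the chart at $p_a$. The types at $p$ and $p_a$ are identified by the radial frames, and $w\mapsto j^r\Theta_p(L_{p_a}w)$ is within $1/2$ of the identity.

Take independent random jets $w_a$, uniformly distributed in balls of radius $\eta'$, and put $t=\sum L_{p_a}w_a$. A ball of radius $R\ge1$ meets at most $CR^{2n}$ of the orbits $Gp_a$, so $|t|\le\eta$ if $\eta'$ is a small constant. Let $t_a$ be the sum of the terms with $d(p_a,Gp_b)\le R$. We take $R=C\log(1/\epsilon)$, so that $|j^r\Theta_p(t-t_a)|\le\epsilon$ on $B(p_a,\theta)$. Let ${\cal E}_a$ be the event that
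$$\dist(j^r\Theta_p(s+t_a),\cB)<2\epsilon\quad\mbox{for some }p\in Y\cap B(p_a,\theta).$$

Put $d=\dim V^K$. The set $Y\cap B(p_a,\theta)$ has an $\epsilon$-dense subset with at most $C\epsilon^{-2d}$ points. If ${\cal E}_a$ occurs, then at one of these points the jet is within $C\epsilon$ of $\cB$. Once the other $w_b$ are fixed, this jet is a bounded affine function of $w_a$ whose linear part has bounded inverse. In a fixed ball, the $C\epsilon$-neighbourhood of $\cB$ has volume $O(\epsilon^{2d+2})$ \cite{wo}. Thus ${\cal E}_a$ has probability at most $C\epsilon^2$. It is independent of the family of all other events except at most $CR^{2n}$ of them. Since $\epsilon^2R^{2n}\rightarrow0$ as $\epsilon\rightarrow 0$, the local lemma \cite{as} shows that for small $\epsilon$ some outcome avoids every ${\cal E}_a$. This proves the claim.

Now start with $s=0$ and argue by descending induction on $j$. Let $Y_j$ consist of the points with $|G_p|=j$ which are at distance at least $\delta_i/j$ from $Y_i$ for all $i>j$. A point with larger stabilizer is within $\delta_i/(j+1)$ of some $Y_i$, $i>j$. Hence $Y_j$ is at distance at least $c$ from all such points.

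If $g\notin G_p$ moves $p$ by a distance $\theta$, then the group generated by $g$ and $G_p$ moves $p$ by at most $|G|\theta$. It fixes the centre of mass of the orbit, which is within $|G|\theta$ of $p$. So the hypothesis of the claim holds for $Y_j$, with some $c_0$. Apply the claim, call the resulting margin $2\epsilon_j$, and put $\delta_j=\min(\delta(\epsilon_j),c_0/10)$. At each step take $\eta$ so small that all earlier margins remain at least half their original size, and that $|s|\le1$. Properties (i)--(iii) follow. \qed

\bigskip

We shall use repeatedly that the covariants with $|h|\le Ce^{\pi|z|^2/2}$ and $\dist(j^rh,\cB)\ge\epsilon$ form a compact family. We always take $r$ larger than the degrees of all the generators.

Here is a first example. Let $W=\C^{N+1}$ with the trivial action, so that covariants have the form $h=c^0\circ q$. Since the generators are minimal, $j^rh$ determines the $(N+1)\times(m_p+1)$ matrix $(c^0(0),dc^0(0))$, and this matrix is arbitrary. Let $\cB_{\rm emb}$ be the set of jets for which its rank is less than $m_p+1$. The codimension is $N-m_p+1$, which exceeds $\dim V^K$ for $N$ as in Theorem \ref{thm:1}. If $\dist(j^rh,\cB_{\rm emb})\ge\epsilon$, then $c^0$ is bounded away from zero and $[c^0]$ is an embedding into $\PP^N$ on a ball about $0$. The radius and the bounds depend only on $\epsilon$.

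Before proving the theorems, we construct the straightening.

\begin{prop}\label{prop:str} There are equivariant linear maps $s\mapsto\hat s$ with $\hat s-s=o(1)$ in ${\cal C}^1$, a constant $\delta_0>0$ and balls $D$ of fixed radius with the following property. For every $p\in M$ there are, on $B(p,\delta_0)$, a $K$-equivariant chart $\zeta=\exp_p^{-1}+o(1)$ (in ${\cal C}^1$) and a $K$-equivariant trivialization of $A^k\otimes E$, in which every invariant $s$ satisfies
\begin{equation}\label{eq:normal}
\hat s=\sum c_j(q(\zeta))\,\psi_j(\zeta).
\end{equation}
Here $c=c_s:D\rightarrow\C^l$ is smooth and linear in $s$, and $c-c^0=o(1)$ in ${\cal C}^1$, where $c^0$ is associated to $\Theta_ps$ by {\rm(\ref{eq:div})}.
\end{prop}

\noindent{\it Proof.} The idea is to set $\hat s(x)=S_{\rho(x)}s(x)$, for a base point $\rho(x)$ near $x$ which is locally a function of the holomorphic invariants.

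Let $k_0$ be the residue of $k$. Apply Proposition \ref{prop:avoid} to the bundle $A^{-k_0}\otimes\C^{N+1}$ and to $\cB_{\rm emb}$. Choose the function $\delta$ so that the models $[\Theta_p\sigma]$ of the resulting section $\sigma$ belong to a compact family of maps which separate $K$-orbits on the closed ball of radius $5\delta_j$. Then $|\sigma|\ge c$, and $f=[\sigma]:M\rightarrow\PP^N$ is invariant with $|df|\le C$. By compactness there is $\kappa>0$ such that, for $p\in Y_j$,
\begin{equation}\label{eq:sep}
d(f(x),f(x'))\ge\kappa\quad\mbox{if}\quad d(x,p)\le\tfrac32\delta_j,\quad2\delta_j\le d(x',p)\le4\delta_j.
\end{equation}

Keep only the points of $Y_j$ lying over a maximal $\delta_j/2$-separated subset of $Y_j/G$. The balls of radius $\frac32\delta_j$ about them cover $M$, and those of radius $4\delta_j$ have bounded overlap. For each remaining $p$ choose a cut-off function $\alpha_p$ on $\PP^N$, depending only on $Gp$, which is $1$ within distance $\kappa/4$ of $f(B(p,\frac32\delta_j))$ and $0$ beyond distance $\kappa/2$. Let $\beta_p$ be a radial cut-off which is $1$ on $B(p,\frac52\delta_j)$ and $0$ outside $B(p,\frac72\delta_j)$. Their gradients can be taken bounded. On
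$$\Omega=\{(x,y)\in M\times\PP^N:\ d(f(x),y)<\kappa/4\}$$
the weights $\alpha_p(y)\beta_p(x)$ have sum at least $1$. By (\ref{eq:sep}) they are locally independent of $x$ there. Let $\rho(x,y)$ be the Riemannian centre of mass of the points $p$ with these weights. It is smooth on $\Omega$, with bounded derivative, and
$$d(\rho(x,y),x)\le4,\qquad\rho(gx,y)=g\rho(x,y),\qquad d_x\rho=0.$$

Consider the equation $y=[S_{\rho(x,y)}\sigma(x)]$. By Lemma \ref{lem:model} its right hand side is within $o(1)$ of $f(x)$ and has $y$-derivative $o(1)$. So it has a unique solution $y=\hat f(x)$ within $\kappa/8$ of $f(x)$. This solution is smooth and invariant, with bounded derivative and $\hat f=f+o(1)$. Put
$$\rho(x)=\rho(x,\hat f(x)),\qquad\hat s(x)=S_{\rho(x)}s(x),$$
for every $E$ and $s$. This is linear and equivariant in $s$, and $\hat s-s=o(1)$ in ${\cal C}^1$.

Now take any $p\in M$. For $\delta_0$ small, $x\in B(p,\delta_0)$ and $y$ within $\kappa/8$ of $f(p)$, we have $\rho(x,y)=\rho(p,y)=:\rho_0(y)$. This point is fixed by $K=G_p$. Use Lemma \ref{lem:model} at $p$, and take $\zeta(x)=\phi(x,\rho(x))$ as chart and $\Gamma(x,\rho(x))$ as trivialization. Both are equivariant, and $\zeta(x)-x=o(1)$ in ${\cal C}^1$ because the derivative of $\phi$ in its second variable is $o(1)$. Then $\hat s=h_s(\zeta,\rho)$. By the division property, for $p'\in V^K$,
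$$h_s(\zeta,p')=\sum\tilde c_{s,j}(q(\zeta),p')\,\psi_j(\zeta),\qquad\tilde c_s(u,p')-c^0(u)=o(1)\ \mbox{ in }{\cal C}^1.$$
For $s=\sigma$ this says that $y=\hat f(x)$ solves $y=[\tilde c_\sigma(u,\rho_0(y))]$ with $u=q(\zeta(x))$. For $u$ in a small fixed ball $D$, the right hand side is a contraction of the $\kappa/8$-ball about $f(p)$. Its fixed point $y(u)$ is smooth, with bounded derivative. Shrink $\delta_0$ so that $q(\zeta)\in D$. Then $\hat f=y\circ q\circ\zeta$, and (\ref{eq:normal}) holds with $c_s(u)=\tilde c_s(u,\rho_0(y(u)))$. \qed

\bigskip

In all later applications of Proposition \ref{prop:avoid} we take $\delta\le\delta_0/4$. Thus (\ref{eq:normal}) holds on each $B(p,3\delta_j)$, $p\in Y_j$. By (ii), such a ball is disjoint from its translates by elements outside $K$.

\bigskip

\noindent{\it Proof of Theorem \ref{thm:1}.} (a) The $r$-jet of a covariant determines $c^0(0)\in\C^l$, which is arbitrary. For the bundle $E\otimes\C^{N'}$, let $\cB$ be the set of jets of $N'$-tuples whose vectors $c^0(0)$ do not span $\C^l$. It is empty or has codimension $N'-l+1$, which exceeds $n$ if $N'$ is large. Proposition \ref{prop:avoid} gives $N'$ invariant sections for which the $l\times N'$ matrix $c^0(0)$ at $p\in Y_j$ has a right inverse bounded in terms of $\epsilon_j$. For a suitable function $\delta$, the matrix $c(q(\zeta))$ is therefore onto throughout $B(p,\delta_j)$. So
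\begin{equation}\label{eq:onto}
M\mbox{ is covered by charts in which }s\mapsto c_s(q(\zeta(x)))\in\C^l\mbox{ is onto for all }x.
\end{equation}
Since the $\psi_j(\zeta(x))$ span $W^{G_x}$, the first statement follows. For the second take $E=V_i^*$.

(b) Apply Proposition \ref{prop:avoid} to $E=\C^{N+1}$ and $\cB_{\rm emb}$, obtaining $s=(s_0,\ldots,s_N)$. Choose $\delta$ so that $[c^0]$ is an embedding, with uniform bounds, on a ball containing $q(B(0,4\delta_j))$. Then $\Psi=[c]$ is ${\cal C}^1$-close to a holomorphic embedding, so it is an embedding with symplectic image. We have $\Phi=\Psi\circ q\circ\zeta$ on $B(p,2\delta_j)$. As $q$ separates $K$-orbits, $\Phi$ separates any two orbits at distance less than $\kappa=\min\delta_j$. All this persists under small perturbations of $s$.

We claim that straightened invariant sections take arbitrary values at any two points $x,x'$ whose orbits are at distance more than $\kappa/2$. Otherwise take a sequence of exceptions, with $k\rightarrow\infty$ and $x\in B(p,\delta_j)$, $p\in Y_j$. We may assume that in the chart at $p$ each of the points $gx$, $gx'$ converges or goes to infinity. Let $z$ be the limit of $x$. The limits of the $gx$ with $g\notin K$ and of all the $gx'$ form a $K$-invariant set disjoint from $Kz$. Choose a $K$-invariant polynomial $Q$ vanishing on this set, with $Q(z)=1$. The section $\sum_gg\cdot\sigma_{p,Q}$, and hence its straightening, is bounded below at $x$ and tends to zero at $x'$. Exchanging $x$ and $x'$ gives a contradiction.

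By the claim, for such pairs the equation $\Phi(x)=\Phi(x')$ defines a submanifold of real codimension $2N>4n$ in the space of triples $(x,x',s)$. A generic small perturbation of $s$ therefore separates all orbits. \qed

\bigskip

For Theorem \ref{thm:2} we need a substitute for transversality. Call a covariant germ $h$ at $0$ {\it degenerate} if there are covariants $h_\nu\rightarrow h$, uniformly near $0$, points $z_\nu\rightarrow0$ and covectors $\lambda_\nu\in W^*$ such that
$$h_\nu(z_\nu)=0,\qquad\max_j|\lambda_\nu(\psi_j(z_\nu))|=1,\qquad\lambda_\nu\circ dh_\nu(z_\nu)\rightarrow0.$$
This does not depend on the choice of generators, so it is invariant under the automorphisms of the type.

\begin{lem}\label{lem:deg} The Zariski closure $\cB_{\rm deg}\subset\cJ^r$ of the set of jets of degenerate germs is empty or has codimension greater than $d=\dim V^K$.
\end{lem}

\noindent{\it Proof.} Write $V=V^K\oplus V'$. We may assume that the $\psi_j$ depend only on $V'$. Let $\Lambda\subset T^*(V'\times\C^l)$ be the closure of the image of the algebraic set $\{(z,a,\lambda):\sum a_j\psi_j(z)=0\}$ under
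$$(z,a,\lambda)\mapsto(z,a;\xi,\gamma),\qquad\xi=\lambda\circ\sum a_j\,d\psi_j(z),\quad\gamma_j=\lambda(\psi_j(z)).$$
The Liouville form $\xi\,dz+\gamma\,da$ pulls back to $\lambda(d\sum a_j\psi_j)$, which is zero on this set. So it vanishes on a dense open subset of $\Lambda$. It then vanishes on the smooth part of every subvariety of $\Lambda$, as one sees by pulling back to a resolution of $\Lambda$. Therefore $\Lambda_0=\{(a,\gamma):(0,a;0,\gamma)\in\Lambda\}$ is isotropic in $T^*\C^l$, and $\dim\Lambda_0\le l$. It is also a cone in $\gamma$. Let
$$\cB'=\{(a,b)\in\C^l\times{\rm Hom}(V^K,\C^l):\ (a,\gamma)\in\Lambda_0\mbox{ and }\gamma\circ b=0\mbox{ for some }\gamma\neq0\}.$$
This is a closed algebraic set of dimension at most $(l-1)+(ld-d)$. Its codimension is thus at least $d+1$.

Suppose that $h$ is degenerate, and let $h=\sum a_j\psi_j$ be any expansion with invariant holomorphic coefficients. Note that $da(0)$ vanishes on $V'$. By the division property, $h_\nu=\sum a_{\nu j}\psi_j$ with $a_\nu\rightarrow a$ near $0$. With $\xi_\nu,\gamma_\nu$ defined as above from $(z_\nu,a_\nu(z_\nu),\lambda_\nu)$, we have
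$$\xi_\nu+\gamma_\nu\circ da_\nu(z_\nu)=\lambda_\nu\circ dh_\nu(z_\nu)\rightarrow0.$$
We may assume that $\gamma_\nu\rightarrow\gamma\neq0$. Each $\xi_\nu$ vanishes on $V^K$, while $\gamma\circ da(0)$ vanishes on $V'$. Hence $\xi_\nu\rightarrow0$ and $\gamma\circ da(0)=0$. That is, $(a(0),da(0))\in\cB'$.

Now let ${\cal A}$ be the space of tuples of invariant polynomials $a_j$ with $\deg a_j\le r-\deg\psi_j$. It maps linearly onto $\cJ^r$ by $a\mapsto\sum a_j\psi_j$, and onto $\C^l\times{\rm Hom}(V^K,\C^l)$ by taking $1$-jets. If $a\in{\cal A}$ maps to $j^rh$, then $h=\sum(a_j+a'_j)\psi_j$ with invariant $a_j'$ vanishing to second order. So if $h$ is degenerate, the $1$-jet of $a$ lies in $\cB'$. The preimage of $\cB_{\rm deg}$ in ${\cal A}$ is therefore contained in that of $\cB'$. \qed

\bigskip

\noindent{\it Proof of Theorem \ref{thm:2}.} By compactness and the definition of degeneracy, for every $\epsilon>0$ there is $\delta(\epsilon)>0$ with the following property. If $h$ is a covariant on the unit ball, bounded by a fixed constant, with $\dist(j^rh,\cB_{\rm deg})\ge\epsilon/4$, then at each zero $z$ of $h$ with $|z|\le2\delta(\epsilon)$
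\begin{equation}\label{eq:ineq}
\max_j|\lambda(\psi_j(z))|\le\delta(\epsilon)^{-1}\,|\lambda\circ dh(z)|\qquad(\lambda\in W^*).
\end{equation}
Apply Proposition \ref{prop:avoid} to $\cB_{\rm deg}$ and this function. Let $s$ be the resulting section, or any perturbation of it so small that $|s|\le2$ and the margins in (iii) are at least $\epsilon_j/2$.

(a) Let $x\in Z$. Choose $j$ and $p\in Y_j$ with $x\in B(p,\delta_j)$, and put $z=\zeta(x)$. In the notation of (\ref{eq:normal}), consider the covariant
$$h=\Theta_ps+\sum\kappa_i\psi_i,\qquad\kappa_i=(c_i-c^0_i)(q(z))=o(1).$$
It vanishes at $z$, and (\ref{eq:ineq}) applies to it. By duality there are vectors $v_i$ with $dh(z)v_i=\psi_i(z)$ and $|v_i|\le C$. Averaging, we may take them $G_x$-invariant. Differentiating (\ref{eq:normal}) at $x$, we obtain
$$\nabla\hat s=\Big(dh(z)+\sum\psi_i(z)\,\theta_i\Big)\circ d\zeta=dh(z)\circ\Big(1+\sum v_i\,\theta_i\Big)\circ d\zeta,$$
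where the $\theta_i=d((c_i-c_i^0)\circ q)(z)$ are invariant real linear forms with complex values, of norm $o(1)$.

The last two factors are $G_x$-equivariant and within $o(1)$ of the identity. So $\nabla\hat s(x)$ is complex linear for a $G_x$-invariant complex structure within $o(1)$ of $J$. Since the $\psi_i(z)$ span $W^{G_x}$, it maps $(T_xM)^{G_x}$ onto $W_x^{G_x}$. Thus, with $H=G_x$, the restriction of $\hat s$ to $M^H$ is transverse to zero at $x$ as a section of the $H$-invariant subbundle. The tangent space of $Z_H$ is complex for this nearby structure, hence symplectic. The estimate is uniform in $x\in Z$.

(b) Take finitely many charts as in (\ref{eq:onto}). In each, $Z$ is the preimage of $\cZ$ under $x\mapsto(\zeta(x),c_s(q(\zeta(x))))$. Regarded as a function of $(x,s)$, this map is a submersion. Fix an algebraic Whitney stratification of $\cZ$ for which each $\cZ_H=\{(z,a)\in\cZ:K_z=H\}$ is a union of strata. By Sard's theorem, for almost every $s$ the map is transverse to all strata in all the charts. Choose such an $s$ among the perturbations allowed above.

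The set $\cZ_H$ is smooth and irreducible, being a vector bundle over a Zariski open subset of $V^H$. Its frontier is therefore a union of strata of smaller complex dimension. The frontier of $Z_H$ lies in the preimage of these strata, which proves the last statement. \qed

\bigskip

\noindent{\it Proof of Theorem \ref{thm:3}.} Assume (iii). An equivariant $1$-jet consists of a value in $\C^{b_1}$ and of linear maps $\C^{a_\tau}\rightarrow\C^{b_\tau}$. Let $\cB$ be the set of jets with zero value and non-surjective derivative. It is the union, over the $\tau$ with $b_\tau>0$, of sets of codimension $b_1+\max(a_\tau-b_\tau+1,0)$. By (iii) these numbers exceed $a_1=\dim V^K$.

Proposition \ref{prop:avoid}, with a suitable $\delta$, gives an invariant $s$ such that at each zero $\nabla s=a+b$, where $a$ is $J$-linear with a bounded right inverse $a^\dagger=a^*(aa^*)^{-1}$ and $b=o(1)$. Since $\nabla s=a\circ(1+a^\dagger b)$, the section is positively transverse. This proves (i), which clearly implies (ii).

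Now suppose that (iii) fails at $x$. Then $a_1\ge b_1$ and $a_\tau-b_\tau<a_1-b_1$ for some $\tau$ with $b_\tau>0$. Let $F$ be the component of $M^{G_x}$ through $x$. Let $T_\tau$ and $W_\tau$ be the bundles of $\tau$-multiplicity spaces of $TM$ and $A^k\otimes E$ over $F$. As $k$ varies in its class, $W_\tau$ is a fixed bundle twisted by $A^{k-k_0}$.

Suppose that $s$ is positively transverse. Then $s|_F$ is a transverse section of $W_1$, so its zero set $Z_F$ is dual to $c_{b_1}(W_1)$. The integral of $\omega^{a_1-b_1}$ over $Z_F$ has leading term $k^{b_1}\int_F\omega^{a_1}$. Hence $Z_F\neq\emptyset$ for large $k$.

The invariant complex structures tamed by $\omega$ form a contractible space. So $\nabla s$ yields a complex linear surjection $T_\tau\rightarrow W_\tau$ over $Z_F$. It follows that $\nu=a_\tau-b_\tau+1$ satisfies $1\le\nu\le a_1-b_1$, and that $c_\nu(T_\tau-W_\tau)$ vanishes on $Z_F$. However,
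$$\int_Fc_\nu(T_\tau-W_\tau)\,c_{b_1}(W_1)\,\omega^{a_1-b_1-\nu}=\binom{-b_\tau}{\nu}\,k^{\nu+b_1}\int_F\omega^{a_1}+O(k^{\nu+b_1-1}),$$
which is non-zero for large $k$. So (ii) fails. \qed

\bigskip

\noindent{\it Proof of Corollary \ref{cor:1}.} Take $E=\chi^{-1}$. For a line bundle, positive transversality means that the zero set is cut out transversally, is symplectic and has the symplectic coorientation. If $W_x$ is the trivial character, (iii) holds at $x$. If it is $\tau\ne1$, then $b_1=0$ and $b_\tau=1$, and (iii) reads $a_\tau>a_1$. \qed

\bigskip

\noindent{\it Proof of Theorem \ref{thm:4}.} A representation of a finite group is the complexification of a real one exactly when it has an invariant non-degenerate complex quadratic form. Assume that this holds for all the $T_xM$. Take $E=\C^2$, and put $d=\dim V^K$. The derivative at $0$ of an invariant germ factors through $V^K$. Hence the jets with $h(0)=0$ and $dh(0)$ not onto form a set of codimension at least $d+1$. By the hypothesis, the same is true for the jets with $h(0)\neq0$ such that $[h]$ has a degenerate critical point at $0$. Let $\cB$ be the closure of the union of these two sets.

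Proposition \ref{prop:avoid} gives an invariant $s=(s_0,s_1)$ and $\eta>0$ such that at each point one of the following holds, with $f=[s]$:
\begin{itemize}
\item $\nabla s$ has a right inverse of norm at most $1/\eta$;
\item $|s|\ge\eta$ and $|\partial f|\ge\eta$;
\item $|s|\ge\eta$ and $\nabla\partial f$ has an inverse of norm at most $1/\eta$.
\end{itemize}
Since $\bar\partial s=o(1)$, the pair is positively transverse, and so are all members of the pencil at points of the first kind. By the inverse function theorem, the zeros of $\partial f$ form a finite invariant set with mutual distances at least $c$. For small $\theta$ we have $|\partial f|\ge c\theta$ outside the balls of radius $\theta/2$ about them.

We finish as in \cite{d2}. At a zero $x$ of $\partial f$, use normal coordinates on $M$ and a unitary affine chart at $f(x)$. Let $Q$ be the $(2,0)$ part of the quadratic term of $f$. It is $G_x$-invariant and uniformly non-degenerate. With a radial cut-off, replace $f$ by $Q$ on $|z|\le\theta/2$, leaving it unchanged on $|z|\ge\theta$. On the annulus the new differential differs from $dQ$ by at most $C\theta^2+o(1)$, while $|dQ|\ge c\theta$. So for $\theta$ small and $k\gg0$ no new critical point appears, and all fibres are positively cut out away from the zeros of $\partial f$. The modification is invariant and takes place away from the base locus. It is therefore given by a pair of invariant sections, and this pair is an invariant Lefschetz pencil.

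Conversely, suppose that an invariant Lefschetz pencil of degree $k$ exists. Let $x\in M$, and let $F$ be the component of $M^{G_x}$ through $x$, of complex dimension $d$. The base locus and a general member meet $F$ in symplectic submanifolds $B$ and $X$, with normal bundles $A^k\oplus A^k$ and $A^k$ in $F$. By adjunction, their Euler numbers satisfy
$$e(F)-2e(X)+e(B)=\int_F\frac{c(TF)}{(1+k\omega)^2}=(-1)^d(d+1)\,k^d\int_F\omega^d+O(k^{d-1}).$$
Suppose that $F$ contains no critical point of $f$. Since $df$ is invariant, $f|_F$ is then a submersion off $B$. So the blow-up of $F$ along $B$ is a fibre bundle over $\PP^1$ with fibre $X$, and the left hand side is zero. For large $k$ this is impossible.

Thus $F$ contains a critical point $x'$. The Hessian at $x'$ is a $G_x$-invariant non-degenerate quadratic form for an invariant complex structure tamed by $\omega$. With this structure $T_{x'}M$ is isomorphic to $T_xM$ as a representation of $G_x$. Hence $T_xM$ is the complexification of a real representation. \qed

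\end{document}
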